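\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A.1}
\newtheorem*{propB}{Proposition A.2}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\toP}{\overset{\Pb}{\to}}
\newcommand{\tod}{\overset{\rm d}{\to}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{{\rm d}}

\title{Functional limit theorems for oscillating random walks\\ with arbitrary steps on the negative half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

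\begin{document}
\maketitle

\begin{abstract}
An oscillating random walk makes steps distributed as $\xi$ from positive positions and as $\eta$ from nonpositive ones. We assume that the random walk generated by $\xi$ is attracted to a strictly stable process which is not a subordinator, and we assume nothing about $\eta$. We find a necessary and sufficient condition for the oscillating walk to have a scaling limit under the same normalization, identify all the limits, and decide when the convergence holds in the $J_1$-topology. If $\xi$ has zero mean and finite variance and $\eta$ is not identically zero, the condition is that the renewal function of the ascending ladder heights of $\eta$ vary regularly with positive index. This extends a theorem of Iksanov, Pilipenko and Povar and disproves their conjecture on two-sided perturbations: if $\eta$ is attracted to an $\alpha$-stable law with $\alpha<1$ and positivity parameter $\rho>0$, the jumps of the limit from $0$ have index $\alpha\rho$ rather than $\alpha$.
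\end{abstract}

\section{Introduction and main results}

Consider a stock whose level follows one law while goods are available and another while orders are backlogged. Demand need not stop during a backlog, so in both regimes the level may move either way. To model this, take independent sequences $(\xi_k)_{k\in\N}$ and $(\eta_k)_{k\in\N}$ of i.i.d.\ copies of real-valued random variables $\xi$ and $\eta$, and initial values $(\tilde S_v(0))_{v>0}$ independent of both. Put
\begin{equation}\label{model}
\tilde S_v(n+1)=\begin{cases}\tilde S_v(n)+\xi_{n+1},&\tilde S_v(n)>0,\\ \tilde S_v(n)+\eta_{n+1},&\tilde S_v(n)\le 0,\end{cases}\qquad n\in\N_0.
\end{equation}
We drop the index $v$ when no confusion can arise.

The chain \eqref{model} is Kemperman's oscillating random walk \cite{Kem}. For its recurrence, invariant measures and local limit theorems see \cite{RF,MPW}, \cite{Vys} and \cite{EPW}, respectively. When both steps are centered with finite variance, functional limit theorems for it and its variants are given in \cite{Hel,PV}.

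Our starting point is the work of Iksanov, Pilipenko and Povar \cite{IPP}. They assume that $\xi$ is centered with finite variance and that $\eta$ is \emph{positive} and attracted to an $\alpha$-stable law, $\alpha\in(0,1)$. They prove convergence under Donsker's scaling to a Brownian motion $W_\alpha$ which leaves $0$ by jumps of index $\alpha$, and they conjecture that the result persists when $\eta$ takes both signs. Pilipenko and Sarantsev \cite{PS} later proved a general deterministic convergence theorem for such switching. It requires that the limit of the walk generated by $\xi$ have no negative jumps and that the limit of the other walk be increasing. Li and Wang \cite{LW} approximate all Feller Brownian motions by simple random walks modified at the boundary. Stable walks perturbed at a single point are treated in \cite{DIP}. The monograph \cite{IMPS} and the survey \cite{Pil} give an account of the area.

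Here we remove all assumptions on $\eta$, and we allow the limit of the walk generated by $\xi$ to have jumps of either sign.

We write $D=D[0,\infty)$ for the Skorokhod space with the $J_1$-topology and $\Rightarrow$ for weak convergence in it. For $f\in D$, put $f^\leftarrow(y):=\inf\{t\ge0:f(t)>y\}\in[0,\infty]$, $y\in\R$. Let $S_\xi$ and $S_\eta$ be the random walks started at $0$ with steps $\xi_k$ and $\eta_k$. Our standing assumption is
\begin{equation}\label{xi}
Z_v:=\Big(\frac{S_\xi(\fl{vt})}{a(v)}\Big)_{t\ge0}\Rightarrow Z,\quad v\to\infty,\qquad\text{where}\quad \Pb\{Z(1)<0\}>0.
\end{equation}
Here $Z$ is a strictly $\gamma$-stable L\'evy process, $\gamma\in(0,2]$, and $a$ is regularly varying of index $1/\gamma$. Linear functions count as strictly $1$-stable. The initial values are to satisfy
\begin{equation}\label{init}
x_v:=\tilde S_v(0)/a(v)\toP x\in\R,\quad v\to\infty.
\end{equation}
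Put
\[
X_v(t):=\frac{\tilde S_v(\fl{vt})}{a(v)},\qquad Y_v(t):=\frac{S_\eta(\fl{vt})}{a(v)},\qquad M(t):=-\inf_{u\le t}\,(x+Z(u)).
\]
For $y\in\R$, let $\nu(y):=\inf\{k\in\N_0:S_\eta(k)>y\}$, and let
\[
V(y):=\sum_{k\ge0}\Pb\{S_\eta(l)<S_\eta(k)\text{ for all }0\le l<k,\ S_\eta(k)\le y\}
\]
be the renewal function of the strict ascending ladder heights of $S_\eta$. Consider two mutually exclusive conditions.
\begin{itemize}
\item[(A)] $S_\eta(n)/a(n)$ converges in distribution, possibly to a constant.
\item[(B$_\beta$)] $\max_{k\le n}|S_\eta(k)|/a(n)\toP\infty$, and $V$ is regularly varying at $\infty$ of index $\beta\in(0,1]$.
\end{itemize}

The main result says that there is no third way to obtain a limit.

\begin{theorem}\label{T1}
Assume \eqref{xi}, and let $\eta$ be arbitrary. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $x\in\R$ and all initial values satisfying \eqref{init}, the finite-dimensional distributions of $(X_v(t))_{t>0}$ converge weakly.
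\item[\rm(ii)] Either {\rm(A)} holds, or {\rm(B$_\beta$)} holds for some $\beta\in(0,1]$.
\end{itemize}
If also $\Pb\{Z(1)>0\}>0$, then they are equivalent to the following.
\begin{itemize}
\item[\rm(iii)] For some nonrandom starting point, $\tilde S(n)/a(n)$ converges in distribution.
\end{itemize}
\end{theorem}

The next two theorems identify the limits. Under (A), $Y_v\Rightarrow Y$ for a L\'evy process $Y$ which is strictly $\gamma$-stable or zero. We take $Y$ independent of $Z$.

\begin{theorem}\label{T2}
Assume \eqref{xi}, \eqref{init} and {\rm(A)}. Then $X_v$ converges, both in $D$ and in the sense of finite-dimensional distributions, to
\[
\cX(x,t):=x+Z(I(t))+Y(t-I(t)),\qquad I(t):={\rm Leb}\{u\ge0:\ u+Y^\leftarrow(M(u))<t\}.
\]
\end{theorem}

Let $U_\beta$ be a subordinator with Laplace exponent $\mu\mapsto\mu^\beta$, independent of $Z$; thus $U_1(t)=t$. Put $\cG_\beta:=U_\beta\circ U_\beta^\leftarrow$, which vanishes on $(-\infty,0]$. Let $R(0),R(1),\ldots$ be the successive positive terms of the sequence $\tilde S_v$, and put $R_v(t):=R(\fl{vt})/a(v)$.

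\begin{theorem}\label{T3}
Assume \eqref{xi}, \eqref{init} and {\rm(B$_\beta$)}, and put
\[
\cX_\beta(x,t):=x+Z(t)+\cG_\beta(M(t)),\quad t\ge0.
\]
\begin{itemize}
\item[\rm(a)] $R_v\Rightarrow\cX_\beta(x,\cdot)$.
\item[\rm(b)] The finite-dimensional distributions of $(X_v(t))_{t>0}$ converge to those of $(\cX_\beta(x,t))_{t>0}$.
\item[\rm(c)] $X_v$ converges weakly in $D$ if, and only if, $x\ge0$, $Z$ has no negative jumps, and
\begin{equation}\label{C}
y^{-1}\min_{k\le\nu(y)}S_\eta(k)\toP0,\quad y\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

For $Z$ a Brownian motion, $x\geq0$ and $\beta<1$, the process $\cX_\beta$ is the process $W_\beta$ of \cite{IPP}. In their setting the criterion takes a simple form.

\begin{corollary}\label{C1}
Let $\E\xi=0$, ${\rm Var}\,\xi=\sigma^2\in(0,\infty)$ and $\Pb\{\eta=0\}<1$, and fix a starting point. Then $\tilde S(n)/\sqrt n$ converges in distribution if, and only if, $V$ is regularly varying of some index $\beta\in(0,1]$. In that case {\rm(B$_\beta$)} holds with $a(v)=\sigma\sqrt v$, unless $\E\eta=0$ and $\E\eta^2<\infty$, when {\rm(A)} holds.
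\end{corollary}

\begin{corollary}\label{C2}
Assume \eqref{xi}. Suppose that $(S_\eta(\fl{vt})/b(v))_{t\ge0}\Rightarrow L$, where $L$ is a nonzero strictly $\alpha$-stable process, $\alpha\in(0,2]$, $b$ is regularly varying, and $b(v)/a(v)\to\infty$. Put $\rho:=\Pb\{L(1)>0\}$. If $\rho>0$, then {\rm(B$_{\alpha\rho}$)} holds, and \eqref{C} holds exactly when $\rho=1$. If $\rho=0$, then condition {\rm(ii)} of Theorem \ref{T1} fails.
\end{corollary}

This settles the conjecture of \cite{IPP} for the chain $\tilde S$. Let $\xi$ be as in Corollary \ref{C1} and $x\geq 0$. Let $\Pb\{|\eta|>z\}$ be regularly varying of index $-\alpha\in(-1,0)$, with $\Pb\{\eta>z\}/\Pb\{|\eta|>z\}\to p$. By the usual formula for the positivity parameter,
\[
\alpha\rho=\frac\alpha2+\frac1\pi\arctan\Big((2p-1)\tan\frac{\pi\alpha}2\Big).
\]
For $p=1$ the conjecture is true; this case also fits the scheme of \cite{PS}. For $0<p<1$ it fails in two ways. There is no convergence in $D$, and the finite-dimensional limit is $W_{\alpha\rho}$, which differs from $W_\alpha$ (see Section \ref{prop}). For example, a symmetric $\eta$ gives $W_{\alpha/2}$. For $p=0$ there is no limit. Corollary \ref{C2} also shows that a centered $\eta$ with $\alpha\in(1,2)$ produces jumps from $0$ whenever $\alpha\rho<1$.

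The condition $\Pb\{Z(1)<0\}>0$ cannot be dropped from Theorem \ref{T1}. Indeed, for $\xi=1$, $\eta=-1$ and $a(v)=v$, condition (A) holds, but the starting points $1$ and $0$ lead to different limits, so (i) fails. The convergence in \eqref{xi} is a hypothesis throughout: we do not prove that it is forced by the existence of a nonzero limit for $X_v$. Nor do we treat the two variants of \eqref{model} which also appear in \cite{IPP}.

The proofs of convergence rest on a time change, Lemma \ref{time}, which extends Lemma 3.1 of \cite{IPP} to steps $\eta$ of both signs. The clock $I$ keeps the running maxima of $Y$ and $-x-Z$ abreast. Clocks of this kind are known from the theory of multi-armed bandits \cite{KM} and from constructions of skew and Walsh Brownian motions \cite{BBKM,Pil}. The converse uses Wiener--Hopf identities in the spirit of \cite{Kem}, a theorem of Rogers \cite{Rog}, and a Liouville argument of the kind used for uniqueness of Wiener--Hopf factors.

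Theorems \ref{T2} and \ref{T3} are proved in Section \ref{suff}, and Theorem \ref{T1} and the corollaries in Section \ref{nec}. Section \ref{prop} concerns the limit processes. Two facts about the space $D$ are placed in the Appendix.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{suff}

\subsection{Preliminary discussion}

From now on $a=a(v)$, and $\|f\|_T:=\sup_{t\le T}|f(t)|$. We freely use Skorokhod's theorem that if the row sums of a rowwise i.i.d.\ array converge in distribution, then the partial sum processes converge in $D$ to a L\'evy process \cite[Theorem 16.14]{Kal}.

\begin{lemma}\label{cont}
Let $L$ be strictly stable with $\Pb\{L(1)>0\}>0$. Then $\sup L=\infty$ a.s. For each fixed $y\in\R$, the nondecreasing functions $L^\leftarrow$ and $L\circ L^\leftarrow$ are a.s.\ continuous at $y$.
\end{lemma}
\begin{proof}
Since $\Pb\{L(t)>0\}$ is a positive constant, the zero--one law gives $L^\leftarrow(0)=0$ a.s. Thus $\sup L$ is positive, and it is infinite by scaling. Both functions are right-continuous and vanish on $(-\infty,0]$, which settles $y\le0$. A monotone process has at most countably many fixed discontinuities. By scaling, if one $y>0$ were among them, all $y>0$ would be.
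\end{proof}

The next estimate rests on the classical superharmonicity of $V$; compare \cite{BD}.

\begin{lemma}\label{dip}
For any $\eta$ and $y,z\ge0$,
\[
\Pb\{S_\eta(k)\le-z\text{ for some }k<\nu(y)\}\le V(y)/V(y+z).
\]
\end{lemma}
\begin{proof}
Put $\tau:=\inf\{k\ge1:S_\eta(k)\le0\}$. Reversing the order of the steps gives $V(w)=\sum_{k\ge0}\Pb\{\tau>k,\,S_\eta(k)\le w\}$. Hence, for $w\ge0$,
\[
\E V(w-\eta)=\sum_{k\ge0}\Pb\{\tau>k,\,S_\eta(k+1)\le w\}=V(w)-1+\Pb\{\tau<\infty\}\le V(w).
\]
So $V(y-S_\eta(k))\mathbf 1_{\{k<\nu(y)\}}$ is a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

Suppose for the rest of this subsection that $\nu(0)<\infty$ a.s., as is the case when $V$ is unbounded. Let $0=H(0)<H(1)<\ldots$ be the strict ascending ladder heights of $S_\eta$, and put
\[
G(y):=S_\eta(\nu(y)),\quad G_v(y):=\frac{G(ay)}a,\quad \phi(\mu):=1-\E e^{-\mu H(1)},\quad \phi_v(\mu):=\frac{\phi(\mu/a)}{\phi(1/a)}.
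\]
The function $G$ is nondecreasing, $G(y)>y$, and $G(y)=0$ for $y<0$. The Laplace--Stieltjes transform of $V$ is $1/\phi$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, $V$ is regularly varying at $\infty$ of index $\beta$ if, and only if, $\phi$ is regularly varying at $0$ of index $\beta$.

For a function $f$, put
\[
\Phi_f(\theta,\mu):=\frac{\theta}{f(\theta)}\cdot\frac{f(\theta)-f(\mu)}{\theta-\mu},
\]
extended by continuity to $\theta=\mu$. Splitting the integral below at the ladder heights gives, for $\theta,\mu>0$,
\begin{equation}\label{over}
\int_0^\infty\theta e^{-\theta y}\,\E e^{-\mu(G_v(y)-y)}\dd y
=\frac{\theta\,\E(e^{-\mu H(1)/a}-e^{-\theta H(1)/a})}{\theta-\mu}\sum_{k\ge0}\E e^{-\theta H(k)/a}=\Phi_{\phi_v}(\theta,\mu).
\end{equation}

\begin{lemma}\label{Gconv}
Let $V$ be regularly varying of index $\beta\in(0,1]$. Let $w_v$ be random vectors in $\R^d$, independent of $(\eta_k)$, with $w_v\tod w$, where $w$ is independent of $U_\beta$. Then $(w_v,G_v(w_v))\tod(w,\cG_\beta(w))$, the functions being applied coordinatewise.
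\end{lemma}
\begin{proof}
Put $H_v(t):=H(\fl{t/\phi(1/a)})/a$. Then $\E e^{-\mu H_v(1)}\to\exp(-\mu^\beta)$, so $H_v\Rightarrow U_\beta$. Also $G_v=H_v\circ H_v^\leftarrow$. By Lemma \ref{cont} and independence, $\cG_\beta$ is a.s.\ continuous at each coordinate of $w$. Apply Skorokhod's representation theorem and Proposition A.1(b).
\end{proof}

Passing to the limit in \eqref{over} for any such $V$, we obtain, with $f_\beta(\mu):=\mu^\beta$,
\begin{equation}\label{overlim}
\int_0^\infty\theta e^{-\theta y}\,\E e^{-\mu(\cG_\beta(y)-y)}\dd y=\Phi_{f_\beta}(\theta,\mu).
\end{equation}

\subsection{Passage to an equivalent model}

As in \cite{IPP}, we realize the chain so that no steps are skipped. Put $s:=\tilde S_v(0)$, $i(0)=j(0):=0$ and
\begin{equation}\label{rep}
\tilde S(n):=s+S_\xi(i(n))+S_\eta(j(n)).
\end{equation}
In passing from $n$ to $n+1$, the counter $i$ increases by one if $\tilde S(n)>0$, and $j$ increases by one otherwise. The event $\{i(n)=k,\,j(n)=l\}$ is determined by $s,\xi_1,\ldots,\xi_k,\eta_1,\ldots,\eta_l$. Hence the unused steps $(\xi_{i(n)+k})_{k\ge1}$ and $(\eta_{j(n)+k})_{k\ge1}$ have the same joint law as the original sequences and are independent of the past. In particular, \eqref{rep} has the same law as \eqref{model}.

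For $k\in\N_0$, let $\lambda(k)\le\infty$ be the time of the $(k+1)$st visit of $\tilde S$ to $(0,\infty)$. Put
\[
m(k):=-\min_{l\le k}\,(s+S_\xi(l)),\qquad M_v(t):=m(\fl{vt})/a.
\]

\begin{lemma}\label{time}
For all $k\in\N_0$, $\lambda(k)=k+\nu(m(k))$. If this is finite, then $i(\lambda(k))=k$, $j(\lambda(k))=\nu(m(k))$ and
\begin{equation}\label{R}
R(k)=\tilde S(\lambda(k))=s+S_\xi(k)+S_\eta(\nu(m(k))).
\end{equation}
\end{lemma}
\begin{proof}
The counter $i$ stays at $0$ until $j$ reaches $\nu(-s)=\nu(m(0))$. This is the claim for $k=0$.

Assume the claim for $k$. We may suppose $\lambda(k)<\infty$, since otherwise both sides are infinite for $k+1$ too. At time $\lambda(k)+1$ we have $(i,j)=(k+1,\nu(m(k)))$. From then on $j$ increases until it reaches the first $l\ge\nu(m(k))$ with $S_\eta(l)>y:=-s-S_\xi(k+1)$. If $y\le m(k)$, then $l=\nu(m(k))$ and $m(k+1)=m(k)$. If $y>m(k)$, then $l=\nu(y)$ and $m(k+1)=y$. In both cases $l=\nu(m(k+1))$.
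\end{proof}

The proof also describes the visits to $(-\infty,0]$. With the convention $\nu(m(-1)):=0$, they correspond to the pairs $(i,j)=(k,l)$ for which
\begin{equation}\label{neg}
\nu(m(k-1))\le l<\nu(m(k)),\qquad\text{and at such a visit}\qquad \tilde S=S_\eta(l)-m(k),\quad m(k)\ge0.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Fix a sequence $v\to\infty$. By Skorokhod's representation theorem we may assume that $(x_v,Z_v,Y_v)\to(x,Z,Y)$ a.s.\ in $\R\times D\times D$.

\smallskip\noindent\textsc{Convergence of the clocks.}
Put $\Lambda(u):=u+Y^\leftarrow(M(u))$. Since $\Lambda(u)-u$ is nondecreasing, both $I(t)$ and $t-I(t)$ are continuous and nondecreasing. In particular, $\cX(x,\cdot)\in D$.

For fixed $y$, the Lebesgue measure of $\{u:M(u)=y\}$ is the jump of $(-Z)^\leftarrow$ at $x+y$. It vanishes a.s.\ by Lemma \ref{cont}. The discontinuities of $Y^\leftarrow:\R\to[0,\infty]$ form a countable set independent of $Z$. So, a.s., $Y^\leftarrow$ is continuous at $M(u)$ for almost every $u$. Also $M_v(u)\to M(u)$ at the continuity points of $Z$. Lemma \ref{time} and Proposition A.1(a) now give, a.s.\ for almost every $u$,
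\[
\lambda(\fl{vu})/v=\fl{vu}/v+Y_v^\leftarrow(M_v(u))\to\Lambda(u).
\]
The equation $\Lambda(u)=t$ has at most one solution. By bounded convergence,
\[
I_v(t):=i(\fl{vt})/v={\rm Leb}\{u\ge0:\lambda(\fl{vu})<\fl{vt}\}\to I(t)\quad\text{a.s.}
\]
Consequently, $J_v(t):=j(\fl{vt})/v\to t-I(t)$ a.s.

\smallskip\noindent\textsc{Convergence at a fixed time.}
The point $I(t)$ may be a jump time of $Z$, and $t-I(t)$ may be one of $Y$. We therefore move slightly to the right. For $\delta>0$, put
\begin{align*}
X_v^\delta&:=x_v+Z_v(I_v(t)+\delta)+Y_v(J_v(t)+\delta),\\
X^\delta&:=x+Z(I(t)+\delta)+Y(t-I(t)+\delta).
\end{align*}
For all but countably many $\delta$, the processes $Z$ and $Y$ are a.s.\ continuous at $I(t)+\delta$ and $t-I(t)+\delta$, respectively. For such $\delta$, $X_v^\delta\to X^\delta$ a.s. By right-continuity, $X^\delta\to\cX(x,t)$ as $\delta\to0$. Finally, $X_v^\delta-X_v(t)$ is a sum of unused steps, so it is distributed as $Z_v(\delta)+Y_v(\delta)$. This tends to $0$ in probability as $v\to\infty$ and then $\delta\to0$. Hence $X_v(t)\toP\cX(x,t)$ for every $t\ge0$.

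\smallskip\noindent\textsc{Tightness.}
By \eqref{rep}, $\|X_v-X_v(0)\|_T\le\|Z_v\|_T+\|Y_v\|_T$ for every starting point and every $T$. So Proposition A.2 applies. \qed

\subsection{Proof of Theorem \ref{T3}}

We first show that little time is spent on the negative half-line. For $\ve>0$ and $0<K\le K'$, Lemma \ref{dip} gives
\[
\Pb\{\nu(Ka)>\ve v\}\le\Pb\Big\{\max_{k\le\ve v}|S_\eta(k)|\le K'a\Big\}+\frac{V(Ka)}{V((K+K')a)}.
\]
The first term tends to $0$ by (B$_\beta$) and regular variation of $a$. The second tends to $(K/(K+K'))^\beta$. Letting $K'\to\infty$, we get $\nu(Ka)/v\toP0$. Since $n\le\lambda(n)$ and $M_v(T)$ is tight, for each $T>0$,
\begin{equation}\label{fast}
j(\fl{vT})/v\le\nu(m(\fl{vT}))/v\toP0.
\end{equation}

\smallskip\noindent\textsc{Proof of} (a).
By \eqref{R}, $R_v(t)=x_v+Z_v(t)+G_v(M_v(t))$. Lemma \ref{Gconv} yields convergence of the finite-dimensional distributions.

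By the strong Markov property, $R$ is a homogeneous Markov chain on $(0,\infty)$. For any positive starting point, \eqref{R} gives
\[
\|R_v-R_v(0)\|_\delta\le\|Z_v\|_\delta+G_v(\|Z_v\|_\delta).
\]
The right-hand side does not involve the starting point. By Lemma \ref{Gconv} it converges in distribution to $\|Z\|_\delta+\cG_\beta(\|Z\|_\delta)$, which tends to $0$ as $\delta\to0$. Further, $\|R_v\|_T\le w_v+G_v(w_v)$ with $w_v:=|x_v|+\|Z_v\|_T$, and this bound is tight. Proposition A.2 gives tightness.

\smallskip\noindent\textsc{Proof of} (b).
It suffices to show that $X_v(t)-R_v(t)\toP0$ for each $t>0$. Fix $\delta\in(0,t)$ and $\ve>0$, and put $n:=\fl{vt}$, $k:=\fl{v(t-\delta)}$. By \eqref{fast}, $\lambda(k)\le n$ with probability tending to one. On this event,
\[
k\le i(n)\le n,\qquad\nu(m(k))\le j(n)\le\nu(m(n)).
\]
In particular, $S_\eta(j(n))\le G(m(n))$.

For a lower bound, condition on $s$ and $(\xi_l)$, and restart $S_\eta$ at time $\nu(m(k))$. Its position is then $G(m(k))>m(k)$. By Lemma \ref{dip}, it stays above $G(m(k))-\ve a$ up to time $\nu(m(n))$, except with conditional probability at most $V(m(n)-m(k))/V(\ve a)$. Comparing \eqref{rep} with \eqref{R}, we find that
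\begin{equation}\label{diff}
|X_v(t)-R_v(t)|\le\sup_{t-\delta\le u\le t}|Z_v(u)-Z_v(t)|+G_v(M_v(t))-G_v(M_v(t-\delta))+\ve
\end{equation}
outside an event whose probability is, for any $\ve'>0$, at most
\[
\Pb\{M_v(t)-M_v(t-\delta)>\ve'\}+V(\ve'a)/V(\ve a)+o(1).
\]
Almost surely, $Z$ and $M$ are continuous at $t$, and $\cG_\beta$ is continuous at $M(t)$. Let $v\to\infty$ and then $\delta\to0$. By Lemma \ref{Gconv}, the right-hand side of \eqref{diff} tends to $\ve$ in probability, while the bound on the exceptional probability tends to $(\ve'/\ve)^\beta$. It remains to let $\ve'\to0$ and then $\ve\to0$.

\smallskip\noindent\textsc{Proof of} (c), \textsc{sufficiency.}
Put $\bar S_\eta(l):=\max_{l'\le l}S_\eta(l')$. We claim that \eqref{C} implies, for each $K>0$,
\begin{equation}\label{draw}
a^{-1}\max_{l\le\nu(Ka)}(\bar S_\eta(l)-S_\eta(l))\toP0.
\end{equation}
Fix $\ve>0$ and an integer $q\geq-1$. At time $\nu(q\ve a)$ the walk $S_\eta$ is above $q\ve a$. By \eqref{C} and the strong Markov property, with probability tending to one it stays above $(q-1)\ve a$ until time $\nu((q+1)\ve a)$. Before that time $\bar S_\eta\le(q+1)\ve a$, so the difference is at most $2\ve a$. Finitely many $q$ cover the range in \eqref{draw}, which proves the claim.

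Consider a visit to $(-\infty,0]$ with $(i,j)=(k,l)$, as in \eqref{neg}. If $k\ge1$, then
\[
m(k)\le m(k-1)+\xi_k^-\le\bar S_\eta(l)+\xi_k^-,
\]
and the last positive value satisfies $R(k-1)\le\xi_k^-$. If $k=0$, then $s\le0$ and $m(0)=s^-$. Since $Z$ has no negative jumps, $\max_{k\le vT}\xi_k^-/a\toP0$. Since $x\ge0$, we have $s^-/a\toP0$ and, by Lemma \ref{Gconv}, $R(0)\mathbf 1_{\{s\le0\}}/a\toP0$.

Put $\kappa(n):=(i(n+1)-1)^+$. At positive visits $\tilde S(n)=R(\kappa(n))$. At the other visits up to time $vT$, both quantities are uniformly $o(a)$ in probability, by \eqref{neg}, \eqref{draw} and the preceding paragraph. Therefore
\[
a^{-1}\max_{n\le vT}|\tilde S(n)-R(\kappa(n))|\toP0.
\]
The sequence $\kappa$ starts at $0$, has increments $0$ or $1$, is unbounded, and satisfies $0\le n-\kappa(n)\le j(n+1)$. Let $\vartheta_v$ be the piecewise linear homeomorphism of $[0,\infty)$ sending $v^{-1}\min\{n:\kappa(n)=k\}$ to $k/v$ for each $k\in\N_0$. Then $R(\kappa(\fl{vt}))/a=R_v(\vartheta_v(t))$. By \eqref{fast}, $\vartheta_v$ tends to the identity locally uniformly in probability. So (a) gives $X_v\Rightarrow\cX_\beta(x,\cdot)$.

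\smallskip\noindent\textsc{Proof of} (c), \textsc{necessity.}
By (b), a limit in $D$ can only be the nonnegative process $\cX_\beta(x,\cdot)$. Hence, for all $T,\ve>0$,
\begin{equation}\label{pos}
\Pb\Big\{\inf_{t\le T}X_v(t)<-\ve\Big\}\to0.
\end{equation}
In particular, $x\ge0$.

Suppose that $Z$ has negative jumps. Then $v\Pb\{\xi<-Ka\}$ has a positive limit for every $K>0$. With $\tau:=\inf\{n:\tilde S(n)<-a\}$,
\[
\Pb\{\tau\le v\}\ge\Pb\{\xi<-(K+1)a\}\sum_{n<\fl v}\Pb\{\tau>n,\ 0<\tilde S(n)\le Ka\}.
\]
By \eqref{pos}, \eqref{fast} and (b), the lower limit of the sum divided by $v$ is at least $\int_0^1\Pb\{\cX_\beta(x,t)<K\}\dd t$. This is positive for large $K$, which contradicts \eqref{pos}.

Suppose that \eqref{C} fails. Then there are $\ve>0$ and $y_n\to\infty$ such that the events $\{\min_{l<\nu(y_n)}S_\eta(l)<-\ve y_n\}$ have probability at least $\ve$. Choose $v_n$ with $a(v_n)\sim y_n$, and $T$ with $\Pb\{M(T)>1\}>0$. The events $\{m(\fl{v_nT})\ge y_n\}$ are independent of $(\eta_k)$, and their probabilities have a positive lower limit. When both events occur, \eqref{neg} shows that $\tilde S$ drops below $-\ve y_n$ before time $\lambda(\fl{v_nT})$. By \eqref{fast}, this time is at most $2v_nT$ with probability tending to one. Again \eqref{pos} is contradicted. \qed

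\section{Proofs of Theorem \ref{T1} and the corollaries}\label{nec}

\subsection{The walk at a geometric time}

In this section the initial values are nonrandom. Let $\cE$ be a standard exponential variable independent of everything else. With $r:=e^{-1/v}$, the variable $N:=\fl{v\cE}$ satisfies $\Pb\{N=n\}=(1-r)r^n$. Let $\Pi_v$ be the law of $X_v(\cE)=\tilde S(N)/a$, and let $\Pi_v^+$ and $\Pi_v^-$ be its restrictions to $(0,\infty)$ and $(-\infty,0]$. Put
\[
\chi_v:=-\inf_{t\le\cE}Z_v(t),\qquad\zeta_v:=Z_v(\cE)+\chi_v,
\]
and define $\chi$ and $\zeta$ in the same way from $Z$. Then $(\chi_v,\zeta_v)\tod(\chi,\zeta)$.

We use two known facts. First, by the Wiener--Hopf factorization for random walks and L\'evy processes (see \cite[Chapter VI]{Ber}), $\chi_v$ and $\zeta_v$ are independent, so are $\chi$ and $\zeta$, and $\zeta$ is distributed as $\sup_{t\le\cE}Z(t)$.

Second, suppose that the L\'evy measure of a L\'evy process has a completely monotone density on each half-line. Rogers \cite{Rog} (see also \cite[Theorem 1.1]{Kwa}) proved that its supremum at an independent exponential time is then a mixture of exponential laws, possibly with an atom at $0$. This applies to $-Z$, and $\chi>0$ a.s.\ by Lemma \ref{cont}. So there is a probability measure $Q$ on $(0,\infty)$ with
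\begin{equation}\label{mix}
\Pb\{\chi\in\dd y\}=\int\theta e^{-\theta y}Q(\dd\theta)\,\dd y,\quad y>0.
\end{equation}

For bounded measurable $g$, Lemma \ref{time} gives
\begin{equation}\label{WH}
\begin{split}
\int g\,\dd\Pi_v^+&=(1-r)\sum_{k\ge0}\E\big[r^{\lambda(k)}g(R(k)/a)\big]\\
&=\E\Big[e^{-Y_v^\leftarrow(\chi_v-x_v)}\,g\big(\zeta_v+G_v(\chi_v-x_v)-(\chi_v-x_v)\big)\Big].
\end{split}
\end{equation}
The integrands are understood to vanish when the passage time is infinite.

The next two subsections show that (A) arises when $\Pi_v^-$ keeps some mass in the limit, and (B$_\beta$) when it does not.

\subsection{The negative half-line keeps some mass}

\begin{lemma}\label{slow}
Suppose that, along a sequence $v\to\infty$, $x_v\to x$ and $\Pi_v^\pm$ converge weakly to measures $\Pi^\pm$ with $\Pi^-\ne0$. Then $Y_v(1)$ converges in distribution along this sequence.
\end{lemma}
\begin{proof}
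Put $\Psi_v(z):=\frac r{1-r}(1-\E e^{{\rm i}z\xi/a})$, and define $\Psi_v^*$ in the same way from $\eta$. Since $1/(1+\Psi_v)$ is the characteristic function of $Z_v(\cE)$, the functions $\Psi_v$ converge to the characteristic exponent $\Psi$ of $Z$.

Express $\E e^{{\rm i}z\tilde S(n+1)/a}$ through \eqref{model}, multiply by $r^{n+1}$ and sum over $n\geq0$. With hats denoting Fourier transforms, the result is
\[
\widehat\Pi_v^+(z)(1+\Psi_v(z))+\widehat\Pi_v^-(z)(1+\Psi_v^*(z))=e^{{\rm i}zx_v}.
\]
Hence, on the open set $O:=\{z:\widehat\Pi^-(z)\ne0\}$, the functions $\Psi_v^*$ converge to a continuous function $\Psi^*$. We have $0\in O$ and $\Psi^*(0)=0$.

The set $O$ is dense. Indeed, $\Pi^-$ is carried by a half-line, so $\widehat\Pi^-$ extends continuously to a holomorphic function on a half-plane. By the reflection principle it cannot vanish on an interval.

For $z\in O$,
\[
\E e^{{\rm i}zY_v(1)}=\Big(1-\frac{1-r}r\Psi_v^*(z)\Big)^{\fl v}\to e^{-\Psi^*(z)}.
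\]
Continuity at $0$ gives tightness. Since $O$ is dense, all limit laws have the same characteristic function.
\end{proof}

\subsection{The negative half-line keeps no mass}

Let $\mathcal C$ be the class of holomorphic functions $f$ on $\{{\rm Re}\,\mu>0\}$ such that ${\rm Re}\,f>0$, $f(1)=1$, and $f$ is real, nondecreasing and concave on $(0,\infty)$. By Montel's theorem, $\mathcal C$ is compact under locally uniform convergence. Every $f\in\mathcal C$ satisfies $f(\theta)\ge\min(\theta,1)$ for $\theta>0$.

In view of \eqref{over} and \eqref{mix}, the next lemma says that the law of the overshoot of the level $\chi$ determines the normalized Laplace exponent.

\begin{lemma}\label{uniq}
If $f_1,f_2\in\mathcal C$ and $\int\Phi_{f_1}(\theta,\mu)Q(\dd\theta)=\int\Phi_{f_2}(\theta,\mu)Q(\dd\theta)$ for all $\mu>0$, then $f_1=f_2$.
\end{lemma}
\begin{proof}
For $k=1,2$ and $\theta\neq\mu$,
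\begin{equation}\label{split}
\Phi_{f_k}(\theta,\mu)=\frac\theta{\theta-\mu}-f_k(\mu)\frac\theta{f_k(\theta)(\theta-\mu)},\qquad\frac{\theta}{f_k(\theta)}\le\max(1,\theta).
\end{equation}
Let $\mu$ range over a compact subset of the right half-plane. Then $\Phi_{f_k}(\theta,\mu)$ is bounded uniformly in $\theta>0$: use continuity for $\theta$ in a compact interval, and \eqref{split} for small and large $\theta$. So both integrals are holomorphic in $\mu$, and they agree on the whole right half-plane.

The functions
\[
F_k(\mu):=\int\frac{\theta}{f_k(\theta)(\theta-\mu)}Q(\dd\theta)
\]
are holomorphic on $\mathbb C\setminus[0,\infty)$. They map each of the open upper and lower half-planes into itself, and they are positive on $(-\infty,0)$. By \eqref{split}, $f_1F_1=f_2F_2$ at the nonreal points of the right half-plane. Thus $f_1/f_2$ and $F_2/F_1$ together define a holomorphic function $F$ on $\mathbb C\setminus\{0\}$.

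Each value of $F$ is a quotient of two numbers lying in a common open half-plane bounded by a line through $0$. So $F$ omits $(-\infty,0]$. With the principal square root, $z\mapsto1/(1+\sqrt{F(e^z)})$ is a bounded entire function. Hence $F$ is constant, and $F(1)=1$.
\end{proof}

\begin{proposition}\label{quick}
Suppose that, as $v\to\infty$, $x_v\to0$, $\Pi_v$ converges weakly to a probability measure $\Pi$, and $\Pi_v^-(\R)\to0$. Then {\rm(B$_\beta$)} holds for some $\beta\in(0,1]$.
\end{proposition}
\begin{proof}
Taking $g=1$ in \eqref{WH} gives $Y_v^\leftarrow(\chi_v-x_v)\toP0$. The variable $\chi_v$ is independent of $Y_v$, and $\chi$ has unbounded support by \eqref{mix}. So $Y_v^\leftarrow(K)\toP0$ for each $K$. This proves the first half of (B$_\beta$). It also shows that $\nu(0)<\infty$ a.s., so that $G_v$ and $\phi_v\in\mathcal C$ are defined.

Fix $\mu>0$ and put $h_v(y):=\E e^{-\mu(G_v(y)-y)}\in[0,1]$. Use \eqref{WH} with $g(y)=e^{-\mu y}$, $y\geq0$, and the independence of $\chi_v$ and $\zeta_v$. This gives
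\[
\E h_v(\chi_v-x_v)\to\ell(\mu):=\frac{\int e^{-\mu y}\Pi(\dd y)}{\E e^{-\mu\zeta}}>0.
\]

We may replace $\chi_v-x_v$ by $\chi$ here. Indeed, the functions $e^{-\mu y}h_v(y)=\E e^{-\mu G_v(y)}$ are nonincreasing and bounded. By Helly's theorem, every sequence $v\to\infty$ has a subsequence and a function $h$ such that $h_v(y_v)\to h(y)$ whenever $y_v\to y$ and $y$ lies outside a countable set. As $\chi$ has a density, both $\E h_v(\chi_v-x_v)$ and $\E h_v(\chi)$ tend to $\E h(\chi)$ along this subsequence.

By \eqref{over} and \eqref{mix}, we conclude that
\[
\int\Phi_{\phi_v}(\theta,\mu)Q(\dd\theta)=\E h_v(\chi)\to\ell(\mu),\quad\mu>0.
\]
The integrands lie in $[0,1]$. So every limit point $f\in\mathcal C$ of $(\phi_v)$ satisfies $\int\Phi_f(\theta,\mu)Q(\dd\theta)=\ell(\mu)$. By Lemma \ref{uniq} there is only one such $f$. Hence $\phi(\mu/a(v))/\phi(1/a(v))\to f(\mu)$ for all $\mu>0$.

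The function $\phi$ is monotone, $a(n)\to\infty$ and $a(n+1)/a(n)\to1$. By the sequential criterion for regular variation \cite[Theorem 1.10.3]{BGT}, $\phi$ is regularly varying at $0$ and $f=f_\beta$ for some $\beta$. Monotonicity and concavity give $\beta\in[0,1]$. The value $\beta=0$ would give $\ell=0$, which is impossible. So $V$ is regularly varying of index $\beta\in(0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Theorems \ref{T2} and \ref{T3}(b) show that (ii) implies (i). Clearly (i) implies (iii).

\smallskip\noindent\textsc{Proof that} (iii) \textsc{implies} (ii) \textsc{when} $\Pb\{Z(1)>0\}>0$.
Here $x_v\to0$. By regular variation of $a$, $X_v(t)$ converges in distribution for each $t>0$. So $\Pi_v$ converges weakly to a probability measure $\Pi$. By \eqref{WH}, $\Pi_v^+((0,\ve])\le\Pb\{\zeta_v\le\ve\}$, and $\zeta>0$ a.s.\ by Lemma \ref{cont}. Thus no mass of $\Pi_v^+$ accumulates at $0$, and $\Pi_v^+$ and $\Pi_v^-$ converge to the restrictions of $\Pi$ to $(0,\infty)$ and $(-\infty,0]$. If the second restriction is nonzero, Lemma \ref{slow} gives (A). Otherwise Proposition \ref{quick} gives (B$_\beta$).

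\smallskip\noindent\textsc{Proof that} (i) \textsc{implies} (ii).
Now $\Pi_v$ converges weakly whenever $x_v$ converges. Suppose first that $Y_v^\leftarrow(K)\toP0$ for all $K$. Start the chain at $0$. Then $\Pi_v^-(\R)\to0$ by \eqref{WH}, and Proposition \ref{quick} applies.

Otherwise $\limsup_{v\to\infty}\Pb\{Y_v^\leftarrow(K)>\ve\}>0$ for some $K,\ve>0$. Take $x_v=-K-1$. On the event just written, $X_v\le-1$ on $[0,\ve]$. So the limit of $\Pi_v$ charges $(-\infty,-1]$, and $\liminf_{v\to\infty}\Pi_v^-(\R)>0$. Every sequence $v\to\infty$ therefore has a subsequence to which Lemma \ref{slow} applies, and along which $Y_v$ converges in $D$. In particular, $\|Y_v\|_1$ is tight.

Now take $x_v=-K'$. Then $X_v(1)+K'=Y_v(1)$ unless $\|Y_v\|_1>K'$. The left-hand side converges in distribution for each $K'$. Letting $K'\to\infty$, we see that $Y_v(1)$ does too. This is (A). \qed

\subsection{Proofs of the corollaries}

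\begin{proof}[Proof of Corollary \ref{C1}]
Take $a(v)=\sigma\sqrt v$. If $\E\eta=0$ and $\E\eta^2<\infty$, then (A) holds. In this case $\E H(1)<\infty$ (see, e.g., \cite{Don}), so $V$ is regularly varying of index $1$.

In all other cases $\max_{k\le n}|S_\eta(k)|/\sqrt n\toP\infty$. If $\E\eta^2<\infty$ and $\E\eta\ne0$, this follows from the law of large numbers. If $\E\eta^2=\infty$, it follows from Pruitt's inequality \cite{Pru}, which implies, with an absolute constant $C$,
\[
\Pb\Big\{\max_{k\le n}|S_\eta(k)|\le y\Big\}\le\frac{Cy^2}{n\,\E[\eta^2\mathbf 1_{\{|\eta|\le y\}}]}.
\]
So (A) fails, and (B$_\beta$) reduces to regular variation of $V$. Apply Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Since $\|L\|_1>0$ a.s.\ and $b/a\to\infty$, the first half of (B$_\beta$) holds and (A) fails. Write $b=b(v)$.

Let $\rho>0$. Lemma \ref{cont} and Proposition A.1 show that $\nu(b)/v$ converges in distribution to a finite limit, whence $\nu(0)<\infty$ a.s. They also show that $G(by)/b\tod L\circ L^\leftarrow(y)$ for each $y>0$. The ladder height process of $L$ is an $\alpha\rho$-stable subordinator; see \cite[Lemma VIII.1]{Ber} if $\rho<1$, while for $\rho=1$ it is $L$ itself. So the last limit is distributed as $\cG_{\alpha\rho}(y)$. Use \eqref{over}, with $b$ in place of $a$ and $\theta=1$, and compare with \eqref{overlim}. We get $\phi(\mu/b)/\phi(1/b)\to\mu^{\alpha\rho}$. Thus $V$ is regularly varying of index $\alpha\rho$.

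If $\rho=1$, then $L$ is nondecreasing, so $\min_{k\le vT}S_\eta(k)/b\toP0$ for each $T$. With tightness of $\nu(b)/v$ this gives \eqref{C}. If $\rho<1$, then $\Pb\{\inf_{t\le1}L(t)<-\ve,\ \sup_{t\le1}L(t)<K\}>0$ for suitable $\ve,K>0$. So \eqref{C} fails along $y=Kb$.

Let $\rho=0$. Then $L$ is nonincreasing and tends to $-\infty$. So, with probability tending to one, $S_\eta$ drops below $-b$ before time $\nu(b)$. By Lemma \ref{dip}, $V(2b)/V(b)\to1$. This rules out regular variation of positive index.
\end{proof}

\section{Properties of the limit processes}\label{prop}

In this section $\cX$ stands either for a limit in Theorem \ref{T2}, with $x\in\R$, or for a limit $\cX_\beta$ in Theorem \ref{T3}, with $x\ge0$.

\begin{proposition}
The processes $\cX(x,\cdot)$ are homogeneous Markov processes with a common transition function, which is weakly continuous in $x$. For $c>0$, the processes $(\cX(x,ct))_{t\ge0}$ and $(c^{1/\gamma}\cX(c^{-1/\gamma}x,t))_{t\ge0}$ have the same law. For given $Z$, the law of $\cX_\beta(0,1)$ determines $\beta$.
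\end{proposition}
\begin{proof}
Let $g$ be bounded and continuous, $t>0$, $n_v/v\to t$ and $y_v\to y$. Theorems \ref{T2} and \ref{T3}, applied with $n_v/t$ in place of $v$, give
\[
\E\big[g(\tilde S(n_v)/a)\,\big|\,\tilde S(0)=ay_v\big]\to\E g(\cX(y,t)).
\]
Since this holds whenever $y_v\to y$, the limit is continuous in $y$ and the convergence is locally uniform. So the Markov property of $\tilde S$ passes to the limit. The scaling property follows from the identity $X_v(ct)=X_{cv}(t)a(cv)/a(v)$.

Finally, $\cX_\beta(0,\cE)=\zeta+\cG_\beta(\chi)-\chi$. By \eqref{overlim} and \eqref{mix},
\begin{equation}\label{res}
\E e^{-\mu\cX_\beta(0,\cE)}=\E e^{-\mu\zeta}\int\Phi_{f_\beta}(\theta,\mu)Q(\dd\theta),\quad\mu>0.
\end{equation}
By scaling, the law of $\cX_\beta(0,1)$ determines the left-hand side. By Lemma \ref{uniq} it determines $\beta$.
\end{proof}

For a standard Brownian motion $Z$, both $\chi$ and $\zeta$ are exponential with rate $\sqrt2$, and \eqref{res} becomes
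\[
\E e^{-\mu W_\beta(0,\cE)}=\frac{1-(\mu/\sqrt2)^\beta}{1-\mu^2/2}.
\]
This agrees with the resolvent of $W_\beta$ in \cite[Section 4]{IPP}, and it shows directly that $W_{\alpha\rho}$ and $W_\alpha$ differ when $\rho<1$.

For any $Z$, the process $\cX_1(x,\cdot)=x+Z+M^+$ is the Skorokhod reflection of $x+Z$. For $x<0$, the initial value $\cX_\beta(x,0)$ is the overshoot of $U_\beta$ over the level $|x|$. Thus a particle placed at a negative point returns at once to $[0,\infty)$, at a distance from $0$ proportional in law to its depth.

\section*{Appendix}

We record two standard facts about $D$ in the form used above.

\begin{propA}
Let $f_n\to f$ in $D$ and $y_n\to y$.
\begin{itemize}
\item[\rm(a)] If $f^\leftarrow:\R\to[0,\infty]$ is continuous at $y$, then $f_n^\leftarrow(y_n)\to f^\leftarrow(y)$.
\item[\rm(b)] If $\sup f=\infty$ and $f\circ f^\leftarrow$ is continuous at $y$, then $f_n\circ f_n^\leftarrow(y_n)\to f\circ f^\leftarrow(y)$.
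\end{itemize}
\end{propA}
\begin{proof}
Choose increasing homeomorphisms $\vartheta_n$ of $[0,\infty)$, tending uniformly to the identity, such that $g_n:=f_n\circ\vartheta_n\to f$ locally uniformly. Then $f_n^\leftarrow=\vartheta_n\circ g_n^\leftarrow$ and $f_n\circ f_n^\leftarrow=g_n\circ g_n^\leftarrow$. For $\ve,T>0$ and large $n$,
\[
f^\leftarrow(y-\ve)\wedge T\le g_n^\leftarrow(y_n)\wedge T\le f^\leftarrow(y+\ve).
\]
This proves (a).

Let a bar denote the running supremum. For $g\in D$ we have $g\circ g^\leftarrow=\bar g\circ g^\leftarrow$ wherever $g^\leftarrow$ is finite, and $\bar g_n\to\bar f$ locally uniformly. Taking $T>f^\leftarrow(y+\ve)$, we see that all limit points of $g_n\circ g_n^\leftarrow(y_n)$ lie between $f\circ f^\leftarrow(y-\ve)$ and $f\circ f^\leftarrow(y+\ve)$. This proves (b).
\end{proof}

\begin{propB}
Let $C_v$, $v>0$, be homogeneous Markov chains on subsets of $\R$. Suppose that $\max_{n\le vT}|C_v(n)|$ is tight as $v\to\infty$ for each $T$, and that for each $\ve>0$
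\[
\lim_{\delta\to0}\limsup_{v\to\infty}\sup_y\Pb\Big\{\max_{n\le\delta v}|C_v(n)-y|>\ve\,\Big|\,C_v(0)=y\Big\}=0.
\]
Then the processes $(C_v(\fl{vt}))_{t\ge0}$ are tight in $D$ along every sequence $v\to\infty$.
\end{propB}
\begin{proof}
If $\tau$ is a bounded stopping time of the rescaled process, then $\fl{v\tau}$ is a stopping time of the chain. The increment over $[\tau,\tau+\delta]$ involves at most $\delta v+1$ further steps. So the strong Markov property verifies Aldous's criterion \cite[Theorem 16.10]{Bil}.
\end{proof}

\end{document}
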